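\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{keylemma}{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Jordan decomposition for arbitrary weights]{The Jordan decomposition for arbitrary weights and the range of Kaplansky's second test problem for Hermitian holomorphic vector bundles}
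\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou and Jiang proved a Jordan decomposition theorem for the eigenvector bundle of $f(S_\beta)$, where $S_\beta$ is the backward shift on a weighted Hardy space of polynomial growth and $f$ is analytic on the closed unit disk. We remove both restrictions. For every surjective backward weighted shift $S_\beta$ and every Cowen--Douglas operator $f(S_\beta)$ commuting with it, the bundle $E_{f(S_\beta)}$ is similar to a sum of $m$ copies of an indecomposable bundle $E_{h(S_{\beta^{[m]}})}$, where $\beta^{[m]}_k=\beta_{mk}$. The function $h$ is unique up to M\"obius transformations if $\beta$ is slowly oscillating, and up to rotations otherwise. We deduce a similarity classification, a positive answer to Kaplansky's second test problem for these bundles, and a characterization of weakly homogeneous unilateral weighted shifts. We also show that the theory does not extend to all Hermitian holomorphic vector bundles: there are non-similar Cowen--Douglas operators of index one on the disk whose doubles are similar.
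\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The second of the test problems in Kaplansky's book \cite{Kap} asks whether an object $G$ is determined by its double $G\oplus G$. Kadison and Singer \cite{KS} showed that this is so for Hilbert space operators under unitary equivalence. The question for similarity was studied in \cite{MRTZ}, and Aouichaoui \cite{Ao} recently answered it negatively with infinite orthogonal sums of matrices. The present paper concerns the geometric form of the question, together with the decomposition theory on which a positive answer rests.

Let $\Omega\subset\C$ be a domain and $n\ge1$. An operator $T$ on a separable Hilbert space belongs to the Cowen--Douglas class $\mathbf B_n(\Omega)$ if $T-\omega$ is onto and has an $n$-dimensional kernel for each $\omega\in\Omega$, and these kernels span the space \cite{CD}. The kernels form a Hermitian holomorphic vector bundle $E_T$ over $\Omega$. Two such bundles are \emph{similar} if a bounded invertible operator carries each fibre of the first onto the corresponding fibre of the second. Since the fibres span, this happens exactly when the two operators are similar, and we use $E_T\sim E_{T'}$ and $T\sim T'$ interchangeably. For the same reason, the operators leaving all fibres invariant form the commutant $\{T\}'$. The bundle is \emph{indecomposable}, and $T$ is \emph{strongly irreducible}, if $\{T\}'$ has no nontrivial idempotent.

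Thomson \cite{Th} and Cowen \cite{Co} reduced the commutants of many analytic Toeplitz operators to those of finite Blaschke products. Douglas \cite{Do} asked whether multiplication by a Blaschke product of order $m$ on the Bergman space is similar to $m$ copies of the shift. Jiang and Li \cite{JL} proved this, and Jiang and Zheng \cite{JZ} obtained the resulting classification on weighted Bergman spaces. The closest work to ours is that of Hou and Jiang \cite{HJ0,HJ}. Suppose that the weight has \emph{polynomial growth}, that is, $\beta_k/\beta_{k-1}=1+O(1/k)$, and that $f\in\Hol(\overline\D)$ is nonconstant. The main theorem of \cite{HJ} states that
\begin{equation}\label{eq:HJ}
E_{f(S_\beta)}\sim\bigoplus_1^m E_{h(S_\beta)}
\end{equation}
with an indecomposable summand, where $m$ is unique and $h\in\Hol(\overline\D)$ is unique up to composition with an element of $\Aut(\D)$. An example in \cite{HJ} shows that M\"obius invariance can fail for other weights, and no decomposition is given for them. Ji and Yao \cite{JY} note that no characterization by the weights is known even for the unilateral shifts that are similar to all their M\"obius transforms; see also \cite{Gh}.

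We prove a Jordan decomposition with no growth condition on the weight and no boundary regularity of the symbol. The weight of the summand may differ from $\beta$, and the relevant group of symmetries depends on whether $\beta$ is slowly oscillating. This property was shown by Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR} to characterize the boundedness of the composition operators induced by $\Aut(\D)$. Our Key Lemma extends the necessity part of their theorem to sums of weighted composition operators whose coefficients are not assumed to be bounded.

We then show that, for general Cowen--Douglas bundles, both the uniqueness of a Jordan decomposition and Kaplansky's second test problem fail. This contradicts the cancellation and uniqueness statements published in \cite[Theorem 4.6]{J04} and \cite{JGJ}. None of our arguments relies on those papers.

Section 2 fixes the setting and states the results, and Section 3 proves them. In Section 4 we determine exactly when \eqref{eq:HJ} holds, answer Douglas's question for general weights, characterize weak homogeneity, and point out a question that remains open.

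\section{Statement of the main results}

\subsection{Weighted Hardy spaces}

For a positive sequence $\beta=(\beta_k)_{k\ge0}$, let $H^2_\beta$ be the Hilbert space of power series $g$ with $\|g\|^2=\sum|\widehat g(k)|^2\beta_k^2<\infty$. Put $w_k=\beta_k/\beta_{k-1}$ and $S_\beta g=(g-\widehat g(0))/z$. We write $\beta\asymp\gamma$ if $\beta_k/\gamma_k$ is bounded above and away from zero, and we put $\beta^{[m]}=(\beta_{mk})_{k\ge0}$.

\begin{definition}
The weight $\beta$ is \emph{admissible} if
\[
0<\inf_k w_k\le\sup_k w_k<\infty\qquad\text{and}\qquad\limsup_{k\to\infty}\beta_k^{1/k}=1 .
\]
It is \emph{slowly oscillating} if, for some $C$, we have $C^{-1}\le\beta_k/\beta_n\le C$ whenever $n\le k\le2n$.
\end{definition}

The first condition of admissibility says that $S_\beta$ is bounded and onto. The second is a normalization, achieved by multiplying the shift by a scalar. So admissible weights describe all backward weighted shifts in the Cowen--Douglas class. They include all weights with $w_k\to1$, which is the standing assumption of \cite{HJ}.

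Weights of polynomial growth are slowly oscillating. If $\beta$ is admissible, then so is $\beta^{[m]}$, and $\beta_{mk+j}\asymp\beta_{mk}$ for $0\le j<m$. Hence $\beta^{[m]}$ is slowly oscillating if and only if $\beta$ is, and in that case $\beta^{[m]}\asymp\beta$.

\begin{definition}
If $\beta$ is slowly oscillating, let $\mathcal B_\beta$ be the set of all nonconstant finite Blaschke products. Otherwise let $\mathcal B_\beta=\{cz^m:|c|=1,\ m\ge1\}$. Let $G_\beta$ be the group of elements of order one in $\mathcal B_\beta$. It is $\Aut(\D)$ in the first case and the rotation group in the second.
\end{definition}

\subsection{Symbols and their vector bundles}

Let $\beta$ be admissible and $\alpha=1/\beta$. Then $H^2_\alpha\subset\Hol(\D)$. The evaluation $\delta_\lambda$ is bounded on $H^2_\alpha$ for $|\lambda|<1$ and unbounded for $|\lambda|>1$. If it is bounded at a point of $\T$, then $H^2_\alpha$ embeds in the disk algebra.

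The pairing $\sum\widehat g(k)\widehat\ell(k)$ identifies $H^2_\beta$ with the dual of $H^2_\alpha$, and $S_\beta$ with the transpose $M_z^t$. The eigenvectors of $M_z^t$ are the multiples of the bounded evaluations. The commutant of $M_z$ consists of the operators $M_f$ with $f$ a multiplier of $H^2_\alpha$ \cite{Sh}. Thus the operators commuting with $S_\beta$ are precisely the operators $f(S_\beta):=M_f^t$.

\begin{definition}
A multiplier $f$ of $H^2_{1/\beta}$ is a \emph{symbol} for $\beta$ if $f(S_\beta)\in\mathbf B_n(\Omega)$ for some $n\ge1$ and some domain $\Omega$.
\end{definition}

This only asks that the bundle $E_{f(S_\beta)}$ exist. If $w_k\to1$, every nonconstant $f\in\Hol(\overline\D)$ is a symbol: take for $\Omega$ a disk in $f(\D)\setminus f(\T)$. In that case $f(S_\beta)$ is given by the Riesz calculus.

\subsection{Main results}

\begin{mainthm}[Jordan decomposition]
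Let $\beta$ be an admissible weight and $f$ a symbol for $\beta$. Among the factorizations $f=h\circ B$ with $h\in\Hol(\D)$ and $B\in\mathcal B_\beta$, there is one in which the order $m$ of $B$ is largest. For any such factorization, $h$ is a symbol for $\beta^{[m]}$, the bundle $E_{h(S_{\beta^{[m]}})}$ is indecomposable, and
\[
E_{f(S_\beta)}\sim\bigoplus_1^mE_{h(S_{\beta^{[m]}})} .
\]
If $f\in\Hol(\overline\D)$, then $h\in\Hol(\overline\D)$.

Suppose that also $E_{f(S_\beta)}\sim\bigoplus_{i=1}^nE_{g_i(S_{\gamma^i})}$, where each $g_i$ is a symbol for an admissible weight $\gamma^i$ and each summand is indecomposable. Then $n=m$, $\gamma^i\asymp\beta^{[m]}$, and $g_i=h\circ\varphi_i$ with $\varphi_i\in G_\beta$.
\end{mainthm}

For weights of polynomial growth and $f\in\Hol(\overline\D)$, this contains \eqref{eq:HJ} and its uniqueness.

\begin{thmA}[Similarity classification]
Let $f_1,f_2$ be symbols for admissible weights $\beta,\gamma$. Then $E_{f_1(S_\beta)}\sim E_{f_2(S_\gamma)}$ if and only if $\beta\asymp\gamma$ and
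\[
f_1=h\circ B_1,\qquad f_2=h\circ B_2
\]
for some $h\in\Hol(\D)$ and some $B_1,B_2\in\mathcal B_\beta$ of equal order. If $\beta$ is not slowly oscillating, the condition on the symbols says that $f_2(z)=f_1(cz)$ with $|c|=1$.
\end{thmA}

\begin{thmB}[Kaplansky's second test problem]
Let $E,E',E''$ be finite direct sums of bundles $E_{f(S_\beta)}$, where the admissible weight and the symbol may vary with the summand. If $\bigoplus_1^qE\sim\bigoplus_1^qE'$ for some $q\ge1$, or if $E\oplus E''\sim E'\oplus E''$, then $E\sim E'$.
\end{thmB}

\begin{thmC}[Failure for general bundles]
Let $\Sigma$ be a closed connected smooth manifold of positive dimension. To each smooth complex vector bundle $\xi$ of rank $r\ge1$ over $\Sigma$ one can assign $T_\xi\in\mathbf B_r(\D)$ so that:
\begin{enumerate}
\item[(a)] $T_{\xi\oplus\eta}\sim T_\xi\oplus T_\eta$;
\item[(b)] $T_\xi\sim T_\eta$ if and only if $\xi\cong\eta$;
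\item[(c)] $T_\xi$ is strongly irreducible if $\xi$ is not a sum of two nonzero bundles.
\end{enumerate}
In particular, there are Hermitian holomorphic line bundles $E,E'$ over $\D$ with
\[
E\oplus E\sim E'\oplus E'\qquad\text{and}\qquad E\not\sim E' .
\]
There is also a bundle of rank three over $\D$ that is similar both to a sum of three indecomposable bundles and to a sum of two.
\end{thmC}

\section{Proof of the main results}

Transposition preserves similarity, direct sums and strong irreducibility. In the first three subsections we therefore work with $M_f$ on $H^2_\alpha$, where $\alpha=1/\beta$. The letter $C$ denotes constants that may change from line to line.

\subsection{Invariant deformations and local inverses}

By a \emph{circle map} we mean a function $\rho$, holomorphic near $\T$, such that $\rho(e^{i\theta})=e^{i\tau(\theta)}$ with $\tau$ real, $\tau'>0$ and $\tau(\theta+2\pi)=\tau(\theta)+2\pi$.

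Let $B$ be a Blaschke product of order $m$, and write $B(e^{i\theta})=e^{ib(\theta)}$, so that $b'>0$. The functions $\tau_j(\theta)=b^{-1}(b(\theta)+2\pi j)$, $1\le j\le m$, define circle maps $\rho_1,\dots,\rho_m$, the \emph{local inverses} of $B$. Their values are distinct at each point of $\T$, and they list the fibre $B^{-1}(B(z))$ for $z$ near $\T$.

The first lemma is the Thomson--Cowen theorem \cite{Th,Co} in the form that we need. We include a proof because here $B$ need not be a multiplier.

\begin{lemma}\label{lem:TC}
Let $f$ be a symbol for an admissible weight $\beta$. There is a finite Blaschke product $B$, of order $m$ and with local inverses $\rho_j$, with the following properties.
\begin{enumerate}
\item $f=h\circ B$ for some $h\in\Hol(\D)$, and $f$ does not factor in this way through a finite Blaschke product of larger order.
\item For each $X\in\{M_f\}'$ there are holomorphic functions $a_j$ on an annulus $r<|z|<1$ such that, on this annulus,
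\begin{equation}\label{eq:form}
Xg=\sum_{j=1}^m a_j\,(g\circ\rho_j)\qquad(g\in H^2_\alpha).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(S_\beta)\in\mathbf B_n(\Omega)$ and $N_\omega=\ker(M_f^t-\omega)$. For $\omega\in\Omega$, the space $N_\omega$ is finite dimensional and invariant under $M_z^t$, so it contains an evaluation. Hence $\Omega\subset\overline{f(\D)}$, and the open set $\Delta=f^{-1}(\Omega)\subset\D$ is nonempty. For $z\in\Delta$, the fibre $f^{-1}(f(z))\subset\D$ has at most $n$ points.

(1) Let $\mathcal K$ be the field of meromorphic functions on $\D$. Call a monic polynomial $p(z,x)\in\Hol(\D)[x]$ \emph{subordinate} if, for every $z\in\D$, all roots of $p(z,\cdot)$ lie in $f^{-1}(f(z))$. Products of subordinate polynomials are subordinate. So are their monic divisors in $\mathcal K[x]$, whose coefficients are bounded and hence holomorphic.

A square-free subordinate polynomial has degree at most $n$, and $x-z$ is one. Choose such a polynomial $q$ of largest degree $m$, and let $R(z)$ be the set of roots of $q(z,\cdot)$. If $p$ is subordinate, the square-free part of $pq$ must be $q$. So the roots of $p(z,\cdot)$ lie in $R(z)$. Apply this to $x-z$ and to $\prod_uq(u,x)$, where $u$ runs through the roots of $q(z,\cdot)$ with multiplicity. We obtain
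\[
z\in R(z),\qquad R(u)\subset R(z)\quad\text{for }u\in R(z).
\]

Call $z$ \emph{regular} if neither $f'$ nor the discriminant of $q$ vanishes anywhere on $f^{-1}(f(z))$. All but countably many points are regular. If $z$ is regular and $u\in R(z)$, then $R(u)$ and $R(z)$ both have $m$ points, so they coincide and $z\in R(u)$. By continuity of roots, $u\in R(z)$ implies $z\in R(u)$ for every $z\in\D$.

Fix a regular point $a$ and put
\[
B(z)=\prod_{u}\frac{a-u}{1-\overline au},
\]
the product being taken over the roots of $q(z,\cdot)$ with multiplicity. This function is holomorphic. If $u\in R(z)$ stays in a compact subset of $\D$, so does $z\in R(u)$. Hence $|B(z)|\to1$ as $|z|\to1$, and $B$ is a finite Blaschke product.

The zeros of $B$ are the $m$ points of $R(a)$. Near each of them the roots are distinct holomorphic functions $u_j(z)$, and $f\circ u_j=f$ shows that $u_j'\ne0$. So the zeros are simple and $B$ has order $m$. For regular $z$, the function $B$ is constant on $R(z)$, and therefore
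\[
q(z,x)=\prod_{B(u)=B(z)}(x-u).
\]
By continuity this holds for all $z$, with multiplicities. Thus $f$ is constant on the fibres of $B$, and $f=h\circ B$. If $f$ factors through another finite Blaschke product, the analogous polynomial is square-free and subordinate, so its degree is at most $m$.

(2) Assume $X\ne0$. Put $\ell_z=\delta_z\circ X\in N_{f(z)}$, and let $\mu_k\in\Hol(\D)$ be the image under $X$ of the $k$th monomial. For $z\in\Delta$ the functionals $(M_z^t)^i\ell_z$, $0\le i\le n$, are linearly dependent. Hence all minors of size $n+1$ formed from the rows $v_i=(\mu_{i+k})_{k\ge0}$, $0\le i\le n$, vanish identically.

Let $d\ge1$ be least such that $v_0,\dots,v_d$ are dependent over $\mathcal K$, and let $p\in\mathcal K[x]$ be the monic polynomial of degree $d$ giving the relation. For $z$ outside a discrete set $Z$, the polynomial $p(z,\cdot)$ is the minimal polynomial of $M_z^t$ on the cyclic subspace generated by $\ell_z$. That subspace lies in $N_{f(z)}$. So each root $u$ satisfies $\delta_u\in N_{f(z)}$, which gives $|u|\le1$ and $f(u)=f(z)$.

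In particular the coefficients of $p$ are holomorphic, and all its roots lie in $\overline\D$. Suppose that $p(z_0,\zeta)=0$ with $\zeta\in\T$. Hurwitz's theorem, applied to the zero-free functions $p(\cdot,t\zeta)$ as $t\downarrow1$, gives $p(\cdot,\zeta)\equiv0$. Then $f$ is constant, which is false. Hence $p$ is subordinate.

If $z\notin Z$ and $u$ is a multiple root, then $N_{f(z)}$ contains a functional $g\mapsto g'(u)+cg(u)$, and so $f'(u)=0$. This cannot happen for regular $z$. Thus $p$ is square-free and divides $q$.

It follows that $\ell_z$ annihilates all polynomial multiples of $q(z,\cdot)$. For $z$ near $\T$, let $L_{j,z}$ be the Lagrange polynomials of the nodes $\rho_1(z),\dots,\rho_m(z)$. Then \eqref{eq:form} holds for polynomials, with the holomorphic coefficients $a_j(z)=\ell_z(L_{j,z})$. By density it holds for all $g$.
\end{proof}

The next lemma is the source of the dichotomy. The use of oscillatory integrals together with row and column estimates follows the method of \cite{LLQR} for unweighted M\"obius composition operators. Steps 1 and 2 deal with the unknown coefficients and with the interference between different terms.

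\begin{keylemma}
Let $\alpha$ be a positive sequence with $\sup\alpha_{k+1}/\alpha_k<\infty$ and $\liminf\alpha_k^{1/k}=1$. Let $\rho_1,\dots,\rho_m$ be circle maps whose values are distinct at each point of $\T$. Suppose that a bounded operator $X$ on $H^2_\alpha$ has the form \eqref{eq:form} on an annulus $r<|z|<1$, with holomorphic $a_j$. If $a_1\not\equiv0$ and $\rho_1$ is not a rotation, then $\alpha$ is slowly oscillating.
\end{keylemma}

\begin{proof}
Write $\rho_j(e^{i\theta})=e^{i\tau_j(\theta)}$. The function $\tau_1'$ is real analytic, is nonconstant, and has mean $1$.

\medskip\noindent\textbf{Step 1. Boundedness of the coefficients.}
Put
\[
\kappa(s)=\log\|\delta_{e^{-s}}\|=\frac12\log\sum_{k\ge0}\alpha_k^{-2}e^{-2ks}\qquad(s>0).
\]
This function is smooth, decreasing and convex. For $z$ near $\T$, the Lagrange polynomials $L_{j,z}$ have bounded coefficients and hence bounded multiplier norms. From $a_j(z)g(\rho_j(z))=X(L_{j,z}g)(z)$ we get $|a_j(z)|\,\|\delta_{\rho_j(z)}\|\le C\|\delta_z\|$.

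Let $t_j(s,\theta)=s^{-1}\operatorname{Im}\tau_j(\theta+is)$, so that $|\rho_j(e^{-s+i\theta})|=e^{-st_j}$. Then for small $s>0$,
\begin{equation}\label{eq:kernel}
\log|a_j(e^{-s+i\theta})|\le C+\kappa(s)-\kappa\bigl(st_j(s,\theta)\bigr).
\end{equation}
As $s\downarrow0$, we have $t_j(s,\cdot)\to\tau_j'$ uniformly. Also, $t_j(s,\cdot)$ has mean exactly $1$, because $\tau_j(\theta)-\theta$ is periodic and holomorphic near the real axis.

The mean over $\theta$ of $\log|a_1(e^{-s+i\theta})|$ is a finite convex function of $s$, so it is bounded below as $s\downarrow0$. Consider
\[
D_s(t)=\kappa(st)-\kappa(s)-s(t-1)\kappa'(s).
\]
This is nonnegative, and it increases for $t\ge1$. Averaging \eqref{eq:kernel} shows that the mean of $D_s(t_1(s,\theta))$ is bounded above. For some $\eta>0$, we have $t_1(s,\cdot)\ge1+2\eta$ on a fixed arc for all small $s$. Consequently
\[
\eta s\bigl(\kappa'((1+\eta)s)-\kappa'(s)\bigr)\le D_s(1+2\eta)\le C\qquad(0<s\le s_0).
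\]
Summing along $s,(1+\eta)s,(1+\eta)^2s,\dots$ until the sequence passes $s_0$ gives $|\kappa'(s)|\le C/s$. The functions $t_j$ stay in a compact subset of $(0,\infty)$, so the right side of \eqref{eq:kernel} is bounded.

Thus every $a_j$ is bounded near $\T$. It has boundary values in $L^\infty(\T)$, and $a_1\ne0$ almost everywhere on $\T$. Moreover, $Xz^n$ is a bounded analytic function with boundary values $\sum_ja_j\rho_j^n$.

\medskip\noindent\textbf{Step 2. Isolating one term.}
For $b\in L^2(\T)$ and $k,n\in\mathbb Z$ put
\[
c^j_{k,n}(b)=\frac1{2\pi}\int_0^{2\pi}b(e^{i\theta})\,e^{i(n\tau_j(\theta)-k\theta)}\,d\theta .
\]
Each column ($n$ fixed) and each row ($k$ fixed) has $\ell^2$ norm at most $C\|b\|_2$. This is Parseval's identity, applied for the rows after the substitution $\theta\mapsto\tau_j(\theta)$.

Fix $b$ and $\varepsilon>0$. On $\T$ write $L_{1,\zeta}(x)=\sum_{\nu<m}\lambda_\nu(\zeta)x^\nu$. Since $a_1\ne0$ almost everywhere, there is $u\in L^\infty(\T)$ with $\|ua_1-b\|_2<\varepsilon/2$. Approximate each $u\lambda_\nu$ in $L^2$ by a trigonometric polynomial $p_\nu$. As the $a_j$ are bounded, we can arrange that the functions $b_j=a_j\sum_\nu p_\nu\rho_j^\nu$ satisfy
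\[
\|b_1-b\|_2+\sum_{j\ge2}\|b_j\|_2<\varepsilon .
\]
Choose $N$ so that all $z^Np_\nu$ are polynomials. The operator $Y=\sum_\nu M_{z^Np_\nu}XM_z^\nu$ is bounded on $H^2_\alpha$, and
\[
y_{k,n}:=\widehat{Yz^n}(k)=\sum_jc^j_{k-N,n}(b_j)\qquad(k,n\ge0).
\]
Each row and each column of $(y_{k,n}\alpha_k/\alpha_n)$ has norm at most $\|Y\|$. Take $R>\|Y\|/\varepsilon$. Then in each row and in each column,
\begin{equation}\label{eq:bad}
\sum_{\alpha_k>R\alpha_n}|c^1_{k-N,n}(b)|^2\le C\varepsilon^2 ,
\end{equation}
where $C$ depends only on the circle maps.

\medskip\noindent\textbf{Step 3. Comparison of the weights.}
Let $t=\tau_1'(\theta_0)$ with $\tau_1''(\theta_0)\ne0$. Take a smooth $b$ that equals $1$ near $e^{i\theta_0}$ and is supported in a short arc on which $\tau_1''\ne0$. For $x$ near $t$, the phase $\tau_1(\theta)-x\theta$ has exactly one critical point $\theta_x$ on this arc. The stationary phase formula \cite[Section 7.7]{Ho} gives, uniformly for such $x$,
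\[
\Bigl|\int b(e^{i\theta})\,e^{in(\tau_1(\theta)-x\theta)}\,d\theta\Bigr|
=\Bigl(\frac{2\pi}{n|\tau_1''(\theta_x)|}\Bigr)^{1/2}+O(n^{-1}).
\]
So there are $c_0>0$ and a compact interval $I_t\subset(0,\infty)$ centred at $t$, both independent of $N$, such that $|c^1_{k-N,n}(b)|^2\ge c_0/n$ whenever $k/n\in I_t$ and $n\ge n_0(N)$. Combining this with \eqref{eq:bad}, we obtain the following.

\smallskip
$(*)$ \emph{For every $\epsilon>0$ there are $R$ and $n_0$ such that the set of pairs $(k,n)$ with $n\ge n_0$, $k/n\in I_t$ and $\alpha_k>R\alpha_n$ has at most $\epsilon n$ elements in column $n$ and at most $\epsilon k$ elements in row $k$.}
\smallskip

The range of $\tau_1'$ contains a neighbourhood of $1$, and $\tau_1'$ has finitely many critical values. So we can choose $t$ such that $(*)$ is available for both $t$ and $1/t$. Fix $\sigma\in(0,1)$ so small that $|k/n-1|\le\sigma$ and $|l/n-t|\le\sigma$ imply $l/n\in I_t$ and $k/l\in I_{1/t}$. Apply $(*)$ to both intervals with $\epsilon=\sigma/4$, and take the larger $R$.

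Let $n$ be large and $|k/n-1|\le\sigma$. At least $\sigma n$ integers $l$ satisfy $|l/n-t|\le\sigma$. At most $\epsilon(n+k)<\sigma n$ of them satisfy $\alpha_l>R\alpha_n$ or $\alpha_k>R\alpha_l$. Any remaining $l$ gives $\alpha_k\le R^2\alpha_n$. Two large integers with ratio in $[1/2,2]$ are joined by a bounded number of such steps. Hence $\alpha$ is slowly oscillating.
\end{proof}

\subsection{Jordan blocks and their intertwiners}

For a Blaschke product $B$ of order $m$, let $u_1,\dots,u_m$ be an orthonormal basis of $H^2\ominus BH^2$, and define
\[
V_B(g_1,\dots,g_m)=\sum_{j=1}^m u_j\,(g_j\circ B).
\]
The space $H^2\ominus BH^2$ consists of the polynomials of degree less than $m$, divided by a fixed polynomial without zeros in $\overline\D$. Evaluation on fibres of $B$ with $m$ distinct points therefore shows that $V_B$ is injective on $\Hol(\D)^m$. If $m=1$, then $u_1$ is zero-free.

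For weights of polynomial growth, the similarity $M_B\sim\bigoplus_1^mM_z$ contained in the next lemma is due to Hou and Jiang \cite{HJ0,HJ}.

\begin{lemma}\label{lem:split}
Let $\beta$ be admissible and let $B\in\mathcal B_\beta$ have order $m$. Then $V_B$ is an isomorphism of $(H^2_{\alpha^{[m]}})^m$ onto $H^2_\alpha$. If $h\in\Hol(\D)$ and $f=h\circ B$ is a multiplier of $H^2_\alpha$, then $h$ is a multiplier of $H^2_{\alpha^{[m]}}$ and $V_B^{-1}M_fV_B=\bigoplus_1^mM_h$.
\end{lemma}

\begin{proof}
If $B=cz^m$, we may take $u_j=z^{j-1}$, and the first assertion follows from $\alpha_{mk+j}\asymp\alpha_{mk}$.

Otherwise $\alpha$ is slowly oscillating and $\alpha^{[m]}\asymp\alpha$. By the Wold decomposition, $V=V_B$ is unitary from $(H^2)^m$ onto $H^2$. The $j$th component of $V^*g$ is the Riesz projection of
\[
\zeta\longmapsto\sum_{B(\zeta')=\zeta}\overline{u_j(\zeta')}\,g(\zeta')/|B'(\zeta')| .
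\]
Since $B:\T\to\T$ is a smooth covering, $V$ and $V^*$ are bounded for the Sobolev weights $(k+1)^s$, for every integer $s\ge0$. Let $\Pi_i$ be the projection onto the frequencies $2^i\le k+1<2^{i+1}$. The bounds for $V$ and $V^*$ together give, in the unweighted norm,
\[
\|\Pi_iV\Pi_j\|=\|\Pi_jV^*\Pi_i\|\le C_s2^{-s|i-j|}.
\]
By slow oscillation there is $M$ such that $\alpha_k/\alpha_n\le C2^{M|i-j|}$ for $k$ in the $i$th block and $n$ in the $j$th. Taking $s>M$, Schur's test shows that $V$ and $V^*$ are bounded for the weight $\alpha$. They are mutually inverse on the dense set of analytic functions that are smooth on $\overline\D$. This proves the first assertion.

Finally, $V_B(hg)=fV_Bg\in H^2_\alpha$ for $g\in(H^2_{\alpha^{[m]}})^m$. Since $V_B$ is injective on $\Hol(\D)^m$, we get $hg=V_B^{-1}M_fV_Bg$.
\end{proof}

We call $M_h$ on $H^2_\alpha$ a \emph{block} if $h$ is a symbol for $1/\alpha$ and $\{M_h\}'$ consists of multiplication operators. Every block is strongly irreducible.

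\begin{lemma}\label{lem:block}
Let $f$ be a symbol for $\beta$. Write $f=h\circ B$ with $B\in\mathcal B_\beta$ of largest possible order $m$. Then $M_h$ on $H^2_{\alpha^{[m]}}$ is a block. In particular, if $M_f$ is strongly irreducible, then it is a block.
\end{lemma}

\begin{proof}
The largest order exists by Lemma \ref{lem:TC}(1). By Lemma \ref{lem:split}, the sum of $m$ copies of $h(S_{\beta^{[m]}})$ is a Cowen--Douglas operator. So $h$ is a symbol for $\beta^{[m]}$. The set $\mathcal B_{\beta^{[m]}}=\mathcal B_\beta$ is closed under composition, so $h$ factors through none of its elements of order greater than one.

Apply Lemma \ref{lem:TC} to $h$, and write $X\in\{M_h\}'$ in the form \eqref{eq:form}. If $\beta$ is slowly oscillating, the Blaschke product in that lemma has order one, and its only local inverse is the identity.

Suppose that $\beta$ is not slowly oscillating. By the Key Lemma, $a_j\equiv0$ unless $\rho_j(z)=cz$. In that case $h(cz)=h(z)$. Since $h$ is nonconstant, $c$ is a root of unity, say of order $d$. Then $h$ factors through $z^d$, which forces $c=1$.

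In both cases $Xg=(X1)g$ on an annulus, and hence on $\D$. If $M_f$ is strongly irreducible, then $m=1$, and we may take $B(z)=z$ and $h=f$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $M_h$ on $H^2_\alpha$ and $M_g$ on $H^2_{\alpha'}$ be blocks, and let $\beta=1/\alpha$. The following are equivalent.
\begin{enumerate}
\item $M_h\sim M_g$.
\item There are bounded $X,Y$ with $XM_h=M_gX$, $YM_g=M_hY$ and $YX\ne0$.
\item $\alpha\asymp\alpha'$ and $g=h\circ\varphi$ for some $\varphi\in G_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:split} with $m=1$ gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear.

Assume (2). There are multipliers $u,v,\psi$ with $YX=M_u$, $XY=M_v$ and $XM_zY=M_\psi$. Here $u\ne0$, and $v\ne0$ because $YM_vX=M_{u^2}$. So $X$ and $Y$ are injective. Moreover,
\[
M_\psi X=XM_zM_u=XM_uM_z=M_vXM_z .
\]
Thus $Xp=a\,(p\circ\varphi)$ for polynomials $p$, where $a=X1\ne0$ and $\varphi=\psi/v$. Outside a discrete set the evaluation $\delta_{\varphi(z)}$ is bounded, so $|\varphi|\le1$. Since $X$ is injective, $\varphi$ is nonconstant. Hence $\varphi$ maps $\D$ holomorphically into $\D$, and the formula holds for all $p\in H^2_\alpha$.

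Likewise $Yp=b\,(p\circ\chi)$. Both $YX$ and $XY$ are nonzero multiplication operators, so $\varphi\in\Aut(\D)$ and $\chi=\varphi^{-1}$. The intertwining relation gives $g=h\circ\varphi$.

Suppose that $\varphi$ is not a rotation. Let $J$ be the unitary $p(z)\mapsto p(-z)$ on $H^2_{\alpha'}$. Then $YJX$ is a nonzero weighted composition operator on $H^2_\alpha$, induced by $z\mapsto\varphi(-\varphi^{-1}(z))$. The only fixed point of this automorphism in $\D$ is $\varphi(0)\ne0$, so it is not a rotation. By the Key Lemma, $\alpha$ is slowly oscillating. Therefore $\varphi\in G_\beta$ in all cases.

Now $V_\varphi$ is invertible on $H^2_\alpha$, and $XV_\varphi^{-1}$ and $V_\varphi Y$ are nonzero multiplication operators between $H^2_\alpha$ and $H^2_{\alpha'}$, one in each direction. If multiplication by $e$ maps $H^2_\alpha$ boundedly into $H^2_{\alpha'}$ and $\widehat e(j)\ne0$, then $|\widehat e(j)|\alpha'_{k+j}\le C\alpha_k$. Hence $\alpha'_k\le C\alpha_k$, and the reverse inequality follows in the same way.
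\end{proof}

\begin{proposition}\label{prop:KS}
If two finite direct sums of blocks are similar, then each similarity class of blocks occurs equally often in both.
\end{proposition}

\begin{proof}
Let $X=(X_{ji})$ be a similarity from $\bigoplus T_i$ to $\bigoplus T_j'$, with inverse $(Y_{ij})$. Fix a block $T$. Let $I$ and $I'$ index the summands similar to $T$ in the two sums. We may assume that these summands equal $T$.

By Lemma \ref{lem:two}, $Y_{ij}X_{ji'}=0$ for $i,i'\in I$ and $j\notin I'$. Hence $\sum_{j\in I'}Y_{ij}X_{ji'}=\delta_{ii'}$ for $i,i'\in I$. All entries in this identity are multipliers. Evaluating them at $0$ gives $|I|\le|I'|$, and equality follows by symmetry.
\end{proof}

\subsection{Proof of the Main Theorem and of Theorems A and B}

\begin{proof}[Proof of the Main Theorem]
The decomposition is given by Lemmas \ref{lem:split} and \ref{lem:block}. If $f\in\Hol(\overline\D)$, then $h$ continues across $\T$, because $B$ is locally biholomorphic at each point of $\T$.

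In a second decomposition, every summand comes from a block by Lemma \ref{lem:block}. Proposition \ref{prop:KS} shows that $n=m$ and that every $M_{g_i}$ is similar to $M_h$. Lemma \ref{lem:two} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
Sufficiency follows from Lemma \ref{lem:split}. For necessity, take factorizations $f_i=h_i\circ B_i$ as in the Main Theorem. By uniqueness, the two orders equal the same $m$, $\beta^{[m]}\asymp\gamma^{[m]}$, and $h_2=h_1\circ\varphi$ with $\varphi\in G_\beta$. By admissibility $\beta\asymp\gamma$, so $\mathcal B_\gamma=\mathcal B_\beta$. Now take $h=h_1$ and replace $B_2$ by $\varphi\circ B_2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Decompose every summand by the Main Theorem. By Proposition \ref{prop:KS}, the multiplicities of the blocks form a complete similarity invariant that is additive under direct sums. Either hypothesis implies that $E$ and $E'$ have the same multiplicities.
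\end{proof}

\subsection{Proof of Theorem C}

Aouichaoui \cite{Ao} built his counterexample from the even and odd Sobolev functions on the sphere, distinguished by the Borsuk--Ulam theorem. We use the same obstruction for our line bundles. The additional step is to attach it to the boundary of the disk along an interpolating sequence. This produces Cowen--Douglas operators, and it works for any vector bundle.

Put $z_n=1-2^{-n}$ for $n\ge1$. By Carleson's interpolation theorem \cite[Chapter VII]{Ga}, every bounded sequence $(c_n)$ has the form $(u(z_n))$ with $u\in H^\infty$ and $\|u\|_\infty\le C\sup|c_n|$. We apply this entrywise to vectors and matrices. Fix a dense sequence $(y_n)$ in $\Sigma$. Every point of $\Sigma$ is the limit of a subsequence.

Give $\xi$ a smooth Hermitian metric, and identify each fibre $\xi_{y_n}$ unitarily with $\C^r$. Let $W(\xi)$ be the $L^2$ Sobolev space of sections of a fixed integer order greater than $\frac12\dim\Sigma$. It contains the smooth sections, embeds continuously in the continuous sections, and is preserved by smooth bundle maps.

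Let $\mathcal H_\xi$ be the set of $g\in H^2\otimes\C^r$ for which there is $\sigma\in W(\xi)$ with
\[
g(z_n)=\sigma(y_n)+\epsilon_n,\qquad\sum_n\|\epsilon_n\|^2<\infty .
\]
The section $\sigma=\sigma_g$ is unique, because a continuous section with $\sigma(y_n)\to0$ vanishes. Put
\[
\|g\|^2=\|g\|_{H^2}^2+\|\sigma_g\|_{W(\xi)}^2+\sum_n\|\epsilon_n\|^2 .
\]
The triples $(g,\sigma_g,(\epsilon_n))$ form a closed subspace of a Hilbert direct sum. Hence $\mathcal H_\xi$ is a separable Hilbert space with bounded point evaluations on $\D$. We record three facts.
\begin{enumerate}
\item[(i)] Every $\sigma\in W(\xi)$ equals some $\sigma_g$. Indeed, interpolate the values $\sigma(y_n)$.
\item[(ii)] We have $\|g(z_n)\|\le C\|g\|$ for all $n$. Given $n$ and $v\in\C^r$, there is $g$ with $g(z_n)=v$ and $\|g\|\le C\|v\|$. Indeed, interpolate $v$ at $z_n$ and $0$ at the other points.
\item[(iii)] We have $(1-z)v\in\mathcal H_\xi$ for $v\in\C^r$. So evaluation at each $\lambda\in\D$ maps onto $\C^r$.
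\end{enumerate}

\begin{lemma}\label{lem:CD}
The operator $M_z$ is bounded on $\mathcal H_\xi$, and for $\lambda\in\D$ the range of $M_z-\lambda$ is $\{g:g(\lambda)=0\}$. Consequently $T_\xi:=M_z^*$ belongs to $\mathbf B_r(\D)$.
\end{lemma}

\begin{proof}
Boundedness follows from $z_ng(z_n)-\sigma_g(y_n)=z_n\epsilon_n-2^{-n}\sigma_g(y_n)$. If $g(\lambda)=0$, then $g/(z-\lambda)\in H^2\otimes\C^r$. For $z_n\ne\lambda$,
\[
\frac{g(z_n)}{z_n-\lambda}-\frac{\sigma_g(y_n)}{1-\lambda}
=\frac{\epsilon_n}{z_n-\lambda}+\frac{2^{-n}\sigma_g(y_n)}{(z_n-\lambda)(1-\lambda)},
\]
and this sequence is square summable. So $g/(z-\lambda)\in\mathcal H_\xi$.

Thus $M_z-\lambda$ is injective and has closed range, of codimension $r$ by (iii). Hence $T_\xi-\overline\lambda$ is onto and has an $r$-dimensional kernel. A function orthogonal to all these kernels vanishes on $\D$.
\end{proof}

\begin{proof}[Proof of Theorem C]
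Suppose that $\xi\cong\eta$. By approximation and polar decomposition there is a smooth unitary isomorphism $U:\xi\to\eta$. Write $U(y_n)=e^{iA_n}$ with $\|A_n\|\le\pi$. Choose a bounded analytic matrix function $A$ with $A(z_n)=A_n$, and put $F=e^{iA}$. Then $F$ and $F^{-1}$ are bounded and analytic, and
\[
F(z_n)g(z_n)=(U\sigma_g)(y_n)+U(y_n)\epsilon_n .
\]
So $g\mapsto Fg$ is an isomorphism of $\mathcal H_\xi$ onto $\mathcal H_\eta$ that intertwines multiplication by $z$. Hence $T_\xi\sim T_\eta$. In particular, the similarity class of $T_\xi$ does not depend on the metric or on the identifications of the fibres. With the direct sum choices, $\mathcal H_{\xi\oplus\eta}=\mathcal H_\xi\oplus\mathcal H_\eta$. This proves (a) and half of (b).

Now let $X:\mathcal H_\xi\to\mathcal H_\eta$ be bounded with $XM_z=M_zX$. By Lemma \ref{lem:CD}, $g(\lambda)=0$ implies $(Xg)(\lambda)=0$. By (iii), $Xg=Fg$ for a holomorphic matrix function $F$. By (ii), $\sup_n\|F(z_n)\|<\infty$. It follows that
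\begin{equation}\label{eq:limit}
\sigma_{Xg}(y_n)-F(z_n)\sigma_g(y_n)\longrightarrow0 .
\end{equation}
Passing to subsequences gives $\|\sigma_{Xg}(y)\|\le C\|\sigma_g(y)\|$ for every $y\in\Sigma$. Together with (i), this defines unique linear maps $\Phi_X(y):\xi_y\to\eta_y$ such that $\sigma_{Xg}=\Phi_X\sigma_g$. The bundle map $\Phi_X$ is continuous, since it sends smooth sections to continuous ones. The assignment $X\mapsto\Phi_X$ is linear and respects identities and composition. So an invertible $X$ yields $\xi\cong\eta$, which proves (b).

For (c), let $X$ be an idempotent commuting with $M_z$ on $\mathcal H_\xi$. Then $\Phi_X$ is an idempotent endomorphism of $\xi$, so it is $0$ or $I$. Replacing $X$ by $I-X$ if necessary, assume $\Phi_X=0$. Take a subsequence along which $y_n$ converges, and apply \eqref{eq:limit} to smooth sections that form a frame near the limit. Then $F(z_n)\to0$ along this subsequence. But $F$ is a continuous idempotent matrix function on $\D$, so it has constant rank. Hence $X=0$.

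It remains to give the examples. Write $\mathbf 1$ for the trivial line bundle. On $\Sigma=\mathbb{RP}^2$, let $\xi$ be the complex line bundle whose sections are the odd functions $S^2\to\C$. By the Borsuk--Ulam theorem every continuous section has a zero, so $\xi\not\cong\mathbf 1$. On the other hand, the matrix
\[
\begin{pmatrix}x_1+ix_2&x_3\\-x_3&x_1-ix_2\end{pmatrix}\qquad(x\in S^2)
\]
is odd and unitary, so its columns trivialize $\xi\oplus\xi$. Thus $T_\xi$ and $T_{\mathbf 1}$ are non-similar elements of $\mathbf B_1(\D)$ with similar doubles.

On $\Sigma=S^5$, bundles of rank $r$ are classified by $\pi_4(U(r))$. This group is $0$, $\mathbb Z/2$, $0$ for $r=1,2,3$ respectively \cite{St}. The nontrivial bundle $\xi$ of rank two is therefore not a sum of line bundles, while $\xi\oplus\mathbf 1$ is trivial. Hence
\[
T_\xi\oplus T_{\mathbf 1}\sim T_{\mathbf 1}\oplus T_{\mathbf 1}\oplus T_{\mathbf 1},
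\]
and all summands are strongly irreducible by (c).
\end{proof}

\section{Remarks and applications}

We first determine the exact range of the theorem of Hou and Jiang and of the similarity asked for by Douglas.

\begin{corollary}\label{cor:range}
Suppose that $w_k\to1$.
\begin{enumerate}
\item Every nonconstant $f\in\Hol(\overline\D)$ has a decomposition \eqref{eq:HJ}, with an indecomposable summand on the same space $H^2_\beta$, if and only if $\beta^{[m]}\asymp\beta$ for each $m$. The uniqueness of $m$, and of $h$ up to $\Aut(\D)$, then also holds.
\item Let $B$ be a Blaschke product of order $m\ge1$ that is not of the form $cz^m$. Then $M_B\sim\bigoplus_1^mM_z$ on $H^2_\beta$ if and only if $\beta$ is slowly oscillating.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Sufficiency and uniqueness follow from the Main Theorem. For $f=z^m$ that theorem gives $m$ copies of $E_{S_{\beta^{[m]}}}$. By its uniqueness part, \eqref{eq:HJ} then forces $\beta^{[m]}\asymp\beta$.

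(2) Sufficiency is Lemma \ref{lem:split}. Suppose that the similarity holds and $\beta$ is not slowly oscillating. Apply the Main Theorem to the weight $1/\beta$. Its uniqueness part gives $B(z)=h(cz^m)$ with $h$ a rotation, contrary to the assumption on $B$.
\end{proof}

The two conditions in this corollary are different. In particular, \eqref{eq:HJ} holds for some weights that are not equivalent to any weight of polynomial growth.

\begin{example}
By Dirichlet's approximation theorem, choose integers $\lambda_j\ge1$ with $\operatorname{dist}(\lambda_j\log m,2\pi\mathbb Z)\le1/j$ for all $m\le j$. Put $\beta_0=1$ and $\beta_k=e^{\phi(\log k)}$ for $k\ge1$, where
\[
\phi(x)=\sum_{j\ge1}\max(j-|x-x_j|,0)\,\sin(\lambda_jx).
\]
Let $x_j$ grow so fast that the supports of the terms are disjoint, the gaps between them tend to infinity, and $j\lambda_je^{j-x_j}\to0$.

On the $j$th support we have $|\phi'|\le1+j\lambda_j$, so $w_k\to1$. For fixed $m$ and large $x$ we have $|\phi(x+\log m)-\phi(x)|\le\log m+1$, so $\beta^{[m]}\asymp\beta$. The oscillation of $\phi$ on $[x_j,x_j+2\pi]$ tends to infinity, so $\beta$ is not slowly oscillating.
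\end{example}

An operator $T$ is \emph{weakly homogeneous} if its spectrum lies in $\overline\D$ and $\varphi(T)\sim T$ for every $\varphi\in\Aut(\D)$. The next result supplies the characterization noted as missing in \cite{JY}. It assumes no lower bound on the weights of the shift.

\begin{corollary}
Let $\alpha$ be any positive sequence for which $M_z$ is bounded on $H^2_\alpha$. Then $M_z$ is weakly homogeneous if and only if $\alpha$ is slowly oscillating.
\end{corollary}

\begin{proof}
If $\alpha$ is slowly oscillating, then $1/\alpha$ is admissible and $\|M_z^n\|$ grows at most polynomially. So the spectrum lies in $\overline\D$, and Lemma \ref{lem:split} gives the similarities.

Conversely, let $M_z$ be weakly homogeneous. The point spectrum of $M_z^t$ contains $0$, is invariant under $\Aut(\D)$, and lies in $\overline\D$. Hence $\liminf\alpha_k^{1/k}=1$. Take $\varphi\in\Aut(\D)$ that is not a rotation, and an invertible $X$ with $XM_z=M_\varphi X$. Then $Xg=(X1)(g\circ\varphi)$, and the Key Lemma applies.
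\end{proof}

\begin{remark}
As in \cite{HJ}, uniqueness in the Main Theorem refers to summands induced by symbols, although we allow their weights and symbols to vary. One may also ask whether \emph{every} indecomposable summand of $E_{f(S_\beta)}$ is similar to $E_{h(S_{\beta^{[m]}})}$. By Lemma \ref{lem:block}, this holds whenever each idempotent matrix over the multiplier algebra of $H^2_{\alpha^{[m]}}$ is conjugate, over that algebra, to a constant matrix.

If $\beta$ is nondecreasing, then $M_z$ is a contraction on $H^2_{\alpha^{[m]}}$ and the multiplier algebra is $H^\infty$. This algebra has the required property by the Beurling--Lax theorem; see also \cite{CFJ}. For general weights we do not settle the question. Theorem C shows that it cannot be settled by a general principle about Cowen--Douglas operators.
\end{remark}

\end{document}
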